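\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\IS}{\mathrm{IS}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\Int}{Int}

\title[Greatest lower bounds and contractibility]
      {Greatest lower bounds and contractibility\\
       of the complex of incompressible Seifert surfaces}
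\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The isotopy classes of incompressible Seifert surfaces of a non-trivial knot
$K\subset S^3$ form a simplicial complex $\IS(K)$, whose simplices are given
by disjoint families.  Pan, You, Zhou and Chen recently showed, using
area-minimising surfaces, that $\IS(K)$ is contractible.  We give a short
cut-and-paste proof.  The lifts of incompressible Seifert surfaces to the
infinite cyclic cover are preordered by height up to isotopy, and we show that
any two of them have a greatest lower bound.  Taking greatest lower bounds
with the translates of one fixed surface contracts the complex.  The same
contraction handles the genus truncations, and links whose spanning surfaces
are all connected.  Beyond textbook material, we use only two classical facts
about product regions, due to Waldhausen and Sakuma.
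\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Let $K\subset S^3$ be a knot with exterior $E$.  Kakimizu \cite{Kak92}
organised its incompressible Seifert surfaces into a simplicial complex
$\IS(K)$.  There is one vertex for each ambient isotopy class of such surfaces
in $E$, and finitely many vertices span a simplex when they can be represented
by surfaces that are all disjoint from one another.  He showed that $\IS(K)$
and its minimal-genus part $\MS(K)$ are connected.  To move one surface
towards another, he cuts and pastes their lifts to the infinite cyclic cover
and then compresses the result.

Przytycki and Schultens \cite{PS12} showed that $\MS(K)$ is contractible.  In
minimal genus no compression is needed, and they proved that the
cut-and-paste operation is well defined on isotopy classes.  They could not do
the same for the operation with compressions, and left $\IS(K)$ open.  Pan,
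You, Zhou and Chen \cite{PYZC} settled that case.  They establish existence
and boundary regularity of area minimisers, analyse the tangencies between
minimisers, well-order the vertices by genus and area, and finish with an
exchange lemma and a transfinite induction.

We give a proof that needs none of these steps.  Its main observation is that
Kakimizu's operation, compressions included, satisfies a universal property.

\subsection{Results}

\begin{thmA}[\cite{PYZC}]
For every non-trivial knot $K\subset S^3$, the complex $\IS(K)$ is
contractible.
\end{thmA}

We deduce this from a statement about preordered sets.

\begin{dfn}\label{dfn:meet}
A \emph{meet structure} on a non-empty simplicial complex $X$ consists of a
set $P$ with a reflexive transitive relation $\preceq$, an automorphism $\tau$
of $(P,\preceq)$, and a surjection $\pi\colon P\to X^{(0)}$ with
$\pi\tau=\pi$, subject to the following axioms.
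\begin{itemize}
\item[(M1)] For all $a,b\in P$ we have $a\preceq\tau a$, and
  $a\preceq\tau^kb$ for all large $k$.
\item[(M2)] If $\pi(a)$ and $\pi(b)$ are adjacent, then
  $a\preceq\tau^jb\preceq\tau a$ for some $j\in\Z$.
\item[(M3)] If $a_0\preceq\dots\preceq a_m\preceq\tau a_0$, then
  $\{\pi(a_0),\dots,\pi(a_m)\}$ spans a simplex.
\item[(M4)] Any $a,b\in P$ have a \emph{greatest lower bound}: an element
  $a\wedge b$ such that $z\preceq a\wedge b$ if and only if $z\preceq a$ and
  $z\preceq b$.
\end{itemize}
We do not ask that $\preceq$ be antisymmetric or that $a\wedge b$ be unique.
\end{dfn}

\begin{thmB}
A simplicial complex that carries a meet structure is contractible.
\end{thmB}

Two supplements to Theorem~A, also found in \cite{PYZC}, come at almost no
extra cost.  Write $\IS_\ell(K)$ for the full subcomplex on the surfaces of
genus at most $\ell$.

\begin{thmC}
For a non-trivial knot $K$ and an integer $\ell\ge g(K)$, the complex
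$\IS_\ell(K)$ is contractible, and its $1$-skeleton is isometrically embedded
in that of $\IS(K)$.
\end{thmC}

\begin{thmD}
Theorems~A and~C hold for every oriented link in $S^3$, other than the unknot,
whose spanning surfaces are all connected.
\end{thmD}

The linking-indecomposable links of \cite{PYZC} satisfy this hypothesis; see
\S\ref{ssec:links}.

\subsection{Where the argument sits}

Cutting and pasting in the cyclic cover, and compressing without crossing a
given incompressible surface, are Kakimizu's ideas \cite{Kak92}.  Versions of
our Lemma~\ref{lem:compress} appear in \cite{ChenShen} and
\cite[Lemma~3.7]{PYZC}.  The use of product regions to control lifts, and an
ordering of adjacent vertices by height, come from \cite[\S\S3--5]{PS12}.  The
closest precursor of our universal property is \cite[Theorem~5.4(b)]{PYZC}.
It says that cutting, pasting and compressing area minimisers at distance $2$
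gives vertices equal or adjacent to all their common neighbours.

The lattice viewpoint is not new either.  Haettel \cite{Haettel} showed that
the minimal-genus complex satisfies a local lattice condition.  Theorem~B is a
variant of the contractibility of Bestvina's normal form complex in Garside
theory \cite{Bestvina,CMW}; see \cite{HH} for lattices with a cofinal
automorphism.  We prove it in full because we make no finiteness assumption.

Our contribution is Proposition~\ref{prop:lattice}, which provides greatest
lower bounds for incompressible surfaces of any genus and at any distance,
together with the resulting proof of Theorem~A.  No result of
\cite{Kak92,PS12,PYZC} is used.  In particular connectedness is proved here
and not assumed.

\subsection{The shape of the argument}

Take $P$ to be the set of lifts of incompressible Seifert surfaces to the
infinite cyclic cover, and write $A\preceq B$ when $A$ can be isotoped to lie
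below $B$.  Given $A$ and $B$, remove their inessential intersections and let
$F$ be the frontier of the region below both.  An incompressible surface that
can be isotoped below each of $A$ and $B$ can be isotoped below both at once,
and hence below $F$.  Compressing $F$ destroys none of its order relations
with incompressible surfaces.  So \emph{every} complete compression of $F$ is
a greatest lower bound for $A$ and $B$, and the choice of compressing discs
does not matter.  Finally, fix $\Sigma\in P$ and let $\tau$ be the deck
transformation.  As $k$ decreases, $A\wedge\tau^k\Sigma$ moves from $A$ to a
translate of $\Sigma$.  These paths assemble into a contraction.

\subsection*{Organisation}

\S\ref{sec:inputs} states the two cited inputs.  \S\ref{sec:complex} defines
the preorder and checks (M1) and (M2).  Axiom (M3) is proved in
\S\ref{sec:tight} and (M4) in \S\ref{sec:frontier}.  \S\ref{sec:contract}
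proves Theorem~B and can be read on its own.  \S\ref{sec:apps} deduces
Theorems A, C and~D.

\section{Topological inputs}\label{sec:inputs}

All manifolds are smooth and orientable, and corners are rounded without
comment.  Surfaces are compact and, apart from discs and subsurfaces, properly
embedded.  By the Loop Theorem, a connected surface other than a sphere is
incompressible exactly when it is $\pi_1$-injective.

Two surfaces in a $3$-manifold $M$ are in \emph{general position} if they are
transverse and their boundaries are disjoint.  They then meet in circles.
Such a circle is \emph{trivial} if it is null-homotopic in $M$.  For
incompressible surfaces this means that it bounds a disc in each.

\subsection{Swapping discs}\label{ssec:swap}

Let $M$ be irreducible, let $R\subset M$ be a connected incompressible surface
with non-empty boundary, and let $D\subset\Int M$ be a disc with
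$D\cap R=\bd D$.  Then $\bd D$ bounds a disc $D'\subset R$, and $D\cup D'$
bounds a ball.  The connected set $R\setminus D'$ reaches $\bd M$, so it lies
outside this ball.  Hence $R$ is isotopic rel boundary to
$(R\setminus D')\cup D$.  We call this isotopy \emph{swapping along $D$}.  If
$D$ lies in a surface $T$ transverse to $R$, we follow it by a small push off
$T$.  This removes the circle $\bd D$ from $R\cap T$ and creates no new
intersection.

\subsection{Product regions}

\begin{dfn}
Let $F,G\subset M$ be in general position.  Take a compact connected surface
$W$ and a \emph{non-empty} union $\delta$ of components of $\bd W$, and in
$W\times[0,1]$ collapse each segment $\{x\}\times[0,1]$ with $x\in\delta$ to a
point.  A \emph{pocket} between $F$ and $G$ is an embedded copy $Q\subset M$
of this space with
\[
 Q\cap F=W\times\{1\},\qquad Q\cap G=W\times\{0\},\qquad
 Q\cap\bd M=(\bd W\setminus\delta)\times[0,1].
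\]
These three sets are the \emph{top}, the \emph{bottom} and the \emph{sides} of
$Q$.
\end{dfn}

\begin{thm}[Waldhausen {\cite[Corollary~3.2]{Wald68}}]\label{thm:wald}
Let $G$ be a compact connected surface with boundary.  A connected
incompressible surface in $G\times[0,1]$ whose boundary is non-empty and lies
in $\Int G\times\{0\}$ is parallel to a subsurface of $G\times\{0\}$.
\end{thm}

\begin{thm}[Sakuma {\cite[Proposition~4.8(2)]{Sakuma}}]\label{thm:sakuma}
Let $M$ be a compact irreducible $3$-manifold with incompressible boundary.
Let $F,G\subset M$ be connected, incompressible and $\bd$-incompressible
surfaces in general position, with $F\cap G$ non-empty and free of trivial
circles.  If $F$ can be isotoped off $G$, then there is a pocket between $F$
and $G$.
\end{thm}

Theorem~\ref{thm:sakuma} is a variant of \cite[Proposition~5.4]{Wald68}, and
both theorems are restated in \cite[\S4]{Banks}.  The product regions of these
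sources may have $\delta=\emptyset$.  That cannot happen in
Theorem~\ref{thm:sakuma}, since the top and bottom would be all of $F$ and $G$
and would be disjoint.

We also recall that if $M$ is irreducible and $\bd M$ consists of tori, then a
connected incompressible surface is $\bd$-incompressible unless it is a
boundary-parallel annulus \cite[Chapter~1]{Hatcher3M}.

\section{The Kakimizu complex and its preorder}\label{sec:complex}

\subsection{Spanning surfaces}

In \S\S\ref{sec:complex}--\ref{sec:frontier}, $L\subset S^3$ is an oriented
link other than the unknot, and $E$ is its exterior.  A \emph{spanning
surface} is an oriented surface in $E$, without closed components, whose
boundary consists of one longitude on each boundary torus, oriented like $L$.
We assume that
\begin{equation}\tag{$*$}\label{eq:star}
 \text{every spanning surface is connected.}
\end{equation}
For a knot this is automatic, and the spanning surfaces are the Seifert
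surfaces.  The reader may think of a knot throughout.  A split link violates
\eqref{eq:star}, so $E$ is irreducible.  Since $L$ is not the unknot, $\bd E$
is incompressible.  The complexes $\IS(L)$ and $\IS_\ell(L)$ are defined as
for a knot, and $g(L)$ is the least genus of a spanning surface.

\subsection{Walls}

Every spanning surface is dual to the homomorphism $H_1(E)\to\Z$ sending each
meridian to $1$.  Its boundary curves lie in the kernel, so their isotopy
classes in $\bd E$ depend only on $L$.  Let $p\colon\tE\to E$ be the
associated infinite cyclic cover, and let $\tau$ generate the deck group.
Each torus of $\bd E$ is covered by one annulus $S^1\times\R$, which $\tau$
translates upwards.

A \emph{wall} is a lift $A\subset\tE$ of a spanning surface $S=p(A)$.  It
meets each boundary annulus in one core circle, and it is incompressible
exactly when $S$ is.  The translates $\tau^kA$ cut $\tE$ into a bi-infinite
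stack of connected slabs, and $p$ maps each component of
$\tE\setminus p^{-1}(S)$ bijectively onto $E\setminus S$.  Thus $A$ divides
$\tE$ into two closed connected halves $A^-$ and $A^+$, with
$\tau A\subset A^+$.

Write $A<B$ if $A\cap B^+=\emptyset$.  This is equivalent to
$A^-\cap B^+=\emptyset$, so $<$ is transitive.  Because walls are connected,
\begin{equation}\label{eq:side}
 A<B\iff A\cap B=\emptyset\ \text{ and }\ \bd A\text{ lies below }\bd B,
\end{equation}
where the last condition can be read on any one boundary annulus.  In
particular, disjoint walls satisfy $A<B$ or $B<A$.

An \emph{isotopy} of $\tE$ will always mean the lift, starting at the
identity, of an ambient isotopy of $E$.  The final maps $h$ of these isotopies
form a group that commutes with $\tau$, permutes the walls and preserves $<$.
Define
\[
 A\preceq B\iff h(A)<B\text{ for some such }h .
\]
This relation depends only on the isotopy classes of $A$ and $B$, and $\tau$
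preserves it.  It is reflexive, since a wall can be pushed slightly downwards.
It is transitive, since $h(A)<B$ and $h'(B)<C$ give $h'h(A)<h'(B)<C$.  Call
$A$ and $B$ \emph{comparable} if $A\preceq B$ or $B\preceq A$.

Let $P$ be the set of incompressible walls, and let $\pi(A)$ be the vertex of
$\IS(L)$ represented by $p(A)$.

\begin{lem}\label{lem:easy}
Axioms \textup{(M1)} and \textup{(M2)} hold.
\end{lem}

\begin{proof}
We have $A<\tau A$, and $A<\tau^kB$ for large $k$ by compactness.  If $\pi(A)$
and $\pi(B)$ are adjacent, isotope the walls so that $p(A)$ and $p(B)$ are
disjoint, and let $j$ be least with $A<\tau^jB$.  Then $\tau^{j-1}B<A$, so
$A<\tau^jB<\tau A$.
\end{proof}

\subsection{Compression}

\begin{lem}\label{lem:compress}
For every wall $F$ there is $C\in P$ with $g(C)\le g(F)$ such that, for all
$Z\in P$,
\[
 Z\preceq F\ \Longrightarrow\ Z\preceq C,\qquad\qquad
 F\preceq Z\ \Longrightarrow\ C\preceq Z .
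\]
\end{lem}

\begin{proof}
If $F$ is incompressible, take $C=F$.  Otherwise surger $p(F)$ along a
compressing disc $D$, and discard the closed component if one arises.  The
result is a spanning surface, connected by \eqref{eq:star}, and it has smaller
genus.  Let $F'$ be its lift with $\bd F'=\bd F$, and let $\widetilde D$ be
the lift of $D$ with boundary in $F$.  Then $F'$ lies in the union of $F$ and
a neighbourhood of $\widetilde D$.  This neighbourhood can be made as thin as
we like without changing the isotopy class of $F'$.  By induction on the
genus, it suffices to prove the two implications with $F'$ in place of $C$.

Isotope $Z$ so that $Z<F$, or respectively $F<Z$, and so that $R=p(Z)$ is
transverse to $D$ and to $\bd D$.  If $R\cap D$ contains a circle, an
innermost one bounds a disc $D_0\subset\Int D$ with $D_0\cap R=\bd D_0$.  Swap
$R$ along $D_0$.  This lowers the number of circles and fixes $\bd Z$.  It
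also keeps $Z$ disjoint from $F$, because $D_0$ misses $p(F)$.

When no circles remain, $Z\cap\widetilde D=\emptyset$, since an arc of
intersection would end on $\bd\widetilde D\subset F$.  So we may take $F'$
disjoint from $Z$.  As $\bd F'=\bd F$ and $\bd Z$ has not moved,
\eqref{eq:side} gives $Z<F'$, or respectively $F'<Z$.
\end{proof}

In particular $P$ contains a wall of genus $g(L)$.

\section{The tightening lemma}\label{sec:tight}

\subsection{Tight pairs}

Two incompressible spanning surfaces $R$ and $T$ are \emph{tight} if they are
in general position, $R\cap T$ has no trivial circle, and there is no pocket
in $\tE$ between a lift of $R$ and a lift of $T$.  Disjoint surfaces are
tight.

\begin{lem}\label{lem:realise}
If $R$ and $T$ are tight, then comparable lifts $Z$ of $R$ and $B$ of $T$ are
disjoint.
\end{lem}

\begin{proof}
Suppose that $Z$ meets $B$.  By comparability, some isotopy has
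$h(Z)\cap B=\emptyset$.  Choose $n$ so large that $h(Z)$ misses $\tau^{jn}B$
for every $j\in\Z$, and put $M=\tE/\langle\tau^n\rangle$.  This manifold is
irreducible, being a union of irreducible slabs glued along incompressible
surfaces, and its boundary consists of incompressible tori.  The images of $Z$
and $B$ in $M$ are incompressible and non-separating, hence
$\bd$-incompressible.  They intersect, have no trivial circle, and can be
isotoped apart.  So Theorem~\ref{thm:sakuma} gives a pocket between them.  The
pocket deformation retracts to its top, so it lifts to a pocket between $Z$
and a translate of $B$.  This contradicts tightness.
\end{proof}

\begin{lem}\label{lem:nested}
Let $Q$ be a pocket between walls $Z$ and $B$.  Let $A\in P$ be disjoint from
$Z$ and in general position with $B$, with no trivial circle in $A\cap B$.  If
$A$ meets $Q$, then $Q\setminus Z$ contains a pocket between $A$ and $B$.
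\end{lem}

\begin{proof}
Let $G\subset\bd Q$ be the union of the bottom and the sides, so that $Q$ is a
product over $G$.  Each component of $A\cap Q$ has its boundary in $\Int G$.
It is cut out of $A$ by non-trivial circles, so it is $\pi_1$-injective in $A$
and therefore in $Q$.  By Theorem~\ref{thm:wald} it is parallel to a
subsurface of $\Int G$.  Choose a component $V$ whose region of parallelism
$Q'$ is innermost, so that $Q'\cap A=V$, and put $V'=Q'\cap G$.

The wall $A$ meets each side of $Q$ in at most one core circle.  If $V$ missed
$B$, then $\bd V'=\bd V$ would consist of such cores.  They are parallel in
the connected surface $G$ to some of the components of $\bd G$, but not to all
of them, since $\delta\ne\emptyset$.  So they cannot bound a subsurface of
$\Int G$.  Hence $V$ meets $B$.  Moreover $V'$ is $V'\cap B$ together with
annuli in the sides running from $\bd B$ to $\bd A$.  Thus $Q'$ is a pocket
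between $A$ and $B$.
\end{proof}

\subsection{Tightening}

The next statement lets us impose disjointness conditions one at a time.

\begin{prop}[Tightening lemma]\label{prop:tighten}
Let $T$ be an incompressible spanning surface and let $Z\in P$.  Let
$S_1,\dots,S_r$, with $r\ge0$, be incompressible spanning surfaces, each tight
with $T$.  Let $\cA$ be a set of lifts of the $S_i$, all disjoint from $Z$.
Then $Z$ can be isotoped so that $p(Z)$ is tight with $T$ and $Z$ is again
disjoint from every member of $\cA$.  It is then also disjoint from every lift
of $T$ comparable with it.
\end{prop}

\begin{proof}
The last sentence follows from Lemma~\ref{lem:realise}.  For the rest, we
modify $R=p(Z)$ by three kinds of move.  Each move replaces $Z$ by a wall in
an arbitrarily small neighbourhood of $Z\cup Y$, for a certain compact set
$Y$.  The family $\cA$ is locally finite, so it suffices to check that each
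$A\in\cA$ misses $Y$.  Small perturbations are harmless for the same reason,
and we use them to keep $R$ transverse to $T$.

\emph{Boundary bigons.}  On each torus the curves of $\bd R$ and $\bd T$ are
isotopic.  If they meet, they bound a bigon whose interior misses both, and we
push $\bd R$ across it.  Here $Y$ is the lift of the bigon with a side on
$\bd Z$.  The curves of $\bd A$ are essential and miss both sides of $Y$, so
they miss $Y$.  After finitely many such moves $R$ and $T$ are in general
position.

\emph{Trivial circles.}  If $R\cap T$ has a trivial circle, swap $R$ along a
disc $D\subset T$ bounded by an innermost one.  Here $Y$ is the lift of $D$
with boundary in $Z$.  Since $A$ misses $\bd Y$, any intersection of $A$ with
$Y$ would give a trivial circle of $p(A)\cap T$.  So $A$ misses $Y$.

\emph{Pockets.}  Suppose that there is no trivial circle, but there is a
pocket between a lift of $R$ and a lift $B$ of $T$.  Among all such pockets,
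choose $Q$ so that its bottom contains as few circles of $B\cap p^{-1}(R)$ as
possible.  After translating $Q$ and $B$, we may assume that the top of $Q$
lies in $Z$.  No other lift of $R$ meets $Q$, since Lemma~\ref{lem:nested}
would then give a pocket with fewer circles.  So $Q\setminus Z$ lies in one
component of $\tE\setminus p^{-1}(R)$.  It follows that $p$ embeds $Q$, and
that $p(Q)$ meets $R$ only in the image of the top.

Push this part of $R$ across $p(Q)$, to a parallel copy of the image of the
bottom just outside $p(Q)$.  This removes the circles $p(\delta)$ from
$R\cap T$ and creates no new ones.  Here $Y=Q$.  The wall $A$ misses $Q$ by
Lemma~\ref{lem:nested}, because $p(A)$ is tight with $T$.

The last two moves preserve general position and lower the number of circles
in $R\cap T$.  So the process stops, and then $R$ and $T$ are tight.
\end{proof}

\subsection{Simplices}

\begin{cor}\label{cor:simplex}
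Axiom \textup{(M3)} holds.
\end{cor}

\begin{proof}
Let $A_0\preceq\dots\preceq A_m\preceq\tau A_0$ in $P$.  Then $A_l$ and $A_i$
are comparable, and $\tau^{-k}A_i\preceq A_l\preceq\tau^kA_i$ for all $k\ge1$.
So $A_l$ is comparable with every lift of $S_i=p(A_i)$, and isotopies do not
change this.

We make the $S_i$ pairwise disjoint by induction.  Suppose that
$S_0,\dots,S_{l-1}$ are pairwise disjoint, and that $S_l$ misses
$S_0,\dots,S_{i-1}$ for some $0\le i<l$.  Apply
Proposition~\ref{prop:tighten} with $T=S_i$, with $Z=A_l$, and with $\cA$ the
set of all lifts of $S_0,\dots,S_{i-1}$.  These surfaces are disjoint from
$T$, hence tight with it.  Afterwards $A_l$ misses every lift of
$S_0,\dots,S_i$, so $S_l$ misses $S_0,\dots,S_i$.
\end{proof}

\section{The frontier construction}\label{sec:frontier}

\begin{prop}\label{prop:lattice}
Any $A,B\in P$ have a greatest lower bound $A\wedge B$ and a least upper bound
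$A\vee B$ in $P$.  These can be chosen so that
\begin{equation}\label{eq:genus}
 g(A\wedge B)+g(A\vee B)\le g(A)+g(B).
\end{equation}
In particular, axiom \textup{(M4)} holds.
\end{prop}

\begin{proof}
If $A$ and $B$ are comparable, they themselves serve as the two bounds.
Assume that they are not.  By Proposition~\ref{prop:tighten} with $r=0$, we
may isotope $A$ so that $p(A)$ and $p(B)$ are tight.

\emph{The frontier.}  The frontier of $U=A^-\cap B^-$ is the surface
\[
 \Phi=(A\cap B^-)\cup(B\cap A^-).
\]
The orientations of $A$ and $B$ fit together to orient it.  On each boundary
annulus it has exactly one curve, the lower of those of $A$ and $B$.  For
$k\ge1$ the set $\tau^{-k}U$ misses $A\cup B$, so $\Phi$ is disjoint from its
translates and $p$ embeds it.  Deleting the closed components of $\Phi$
therefore leaves a lift $F$ of a spanning surface, which is connected by
\eqref{eq:star}.  Let $C\in P$ be obtained from the wall $F$ by
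Lemma~\ref{lem:compress}.

\emph{$C$ is a lower bound.}  Pushing $F$ slightly into $U$ shows that
$F\preceq A$ and $F\preceq B$.  Hence $C\preceq A$ and $C\preceq B$ by
Lemma~\ref{lem:compress}.

\emph{$C$ is the greatest lower bound.}  Let $Z\in P$ satisfy $Z\preceq A$ and
$Z\preceq B$.  Isotope $Z$ off $A$, and apply Proposition~\ref{prop:tighten}
with $T=p(B)$ and $\cA=\{A\}$.  Now $Z$ is disjoint from both $A$ and $B$.  If
$A<Z$, then $A\preceq Z\preceq B$, which we have excluded.  So $Z<A$, and
likewise $Z<B$.  Thus $Z$ misses $F\subset A\cup B$, and $\bd Z$ lies below
$\bd F$.  By \eqref{eq:side} we have $Z<F$, and Lemma~\ref{lem:compress} gives
$Z\preceq C$.

\emph{Upper bound and genus.}  The same argument, with up and down exchanged,
turns the frontier $\Phi'$ of $A^+\cap B^+$ into a wall $F'$ and then into a
least upper bound $C'$.  The surfaces $\Phi$ and $\Phi'$ together arise from
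$A$ and $B$ by cutting along circles and regluing, so
$\chi(\Phi)+\chi(\Phi')=\chi(A)+\chi(B)$.  A closed component of $\Phi$ or
$\Phi'$ contains a circle of $A\cap B$.  That circle is non-trivial, so the
component is not a sphere.  Hence
$\chi(F)+\chi(F')\ge\chi(A)+\chi(B)$.  All walls have the same number of
boundary curves, so
\[
 g(C)+g(C')\le g(F)+g(F')\le g(A)+g(B).\qedhere
\]
\end{proof}

\section{Contractibility}\label{sec:contract}

Theorem~B is the case $X'=X$ of the following statement.

\begin{thm}\label{thm:contract}
Let $X$ carry a meet structure, let $s\in P$, and let $X'$ be a full
subcomplex containing $\pi(s)$.  Suppose that whenever $\pi(a)\in X'$ and
$k\in\Z$, some greatest lower bound of $a$ and $\tau^ks$ lies over a vertex of
$X'$.  Then $X'$ is contractible.
\end{thm}

\begin{proof}
\emph{Normalising the lifts.}  For $a\in P$, the set of $k$ with
$s\preceq\tau^ka$ is non-empty and closed upwards, by (M1).  Suppose that it
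is all of $\Z$ for some $a$.  Then any $x,y\in P$ satisfy
$x\preceq\tau^is\preceq\tau^{-j}a\preceq y$ for large $i$ and $j$.  By (M3)
every finite set of vertices spans a simplex, so $X'$ is contractible.  We may
therefore assume that each of these sets has a least element.  For each vertex
$v$ we can then choose $a_v\in\pi^{-1}(v)$ with
\[
 s\preceq a_v,\qquad \tau s\not\preceq a_v .
\]

Let $v$ and $w$ be adjacent.  By (M2), $a_v\preceq\tau^ja_w\preceq\tau a_v$
for some $j$.  Then $s\preceq\tau^ja_w$ forces $j\ge0$, and
$\tau^js\preceq\tau a_v$ forces $j\le1$.  Hence
\begin{equation}\label{eq:edge}
 a_v\preceq a_w\preceq\tau a_v\qquad\text{or}\qquad
 a_w\preceq a_v\preceq\tau a_w .
\end{equation}
In both cases $a_v\preceq\tau a_w$ and $a_w\preceq\tau a_v$.

\emph{Ordering a finite subcomplex.}  Let $Y\subset X'$ be a finite
subcomplex.  List its vertices $v$ in increasing order of the number of
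$w\in Y^{(0)}$ with $a_w\preceq a_v$, breaking ties arbitrarily.  If
$a_w\preceq a_v$ but $a_v\not\preceq a_w$, then $w$ precedes $v$.  So by
\eqref{eq:edge}, each simplex of $Y$, with its vertices $v_0,\dots,v_m$ listed
in this order, satisfies
\begin{equation}\label{eq:chain}
 a_{v_0}\preceq\dots\preceq a_{v_m}\preceq\tau a_{v_0}.
\end{equation}

\emph{The homotopy.}  Choose $n\ge1$ with $a_v\preceq\tau^ns$ for all
$v\in Y^{(0)}$.  For $0\le k\le n$, choose a greatest lower bound
\[
 b_k(v)=a_v\wedge\tau^ks
\]
lying over a vertex of $X'$, taking $b_0(v)=s$ and $b_n(v)=a_v$.  Give
$Y\times[0,n]$ the standard prism triangulation.  Its simplices are the faces
of the simplices
\[
 \bigl[(v_0,k),\dots,(v_i,k),(v_i,k+1),\dots,(v_m,k+1)\bigr],
\]
where $v_0,\dots,v_m$ is an ordered simplex of $Y$, $0\le i\le m$ and
$0\le k<n$.  We claim that
\[
 b_k(v_0)\preceq\dots\preceq b_k(v_i)\preceq b_{k+1}(v_i)\preceq\dots
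 \preceq b_{k+1}(v_m)\preceq\tau b_k(v_0).
\]
All but the last relation follow from \eqref{eq:chain}, because greatest lower
bounds are monotone in both arguments.  For the last, note that
$\tau^{-1}b_{k+1}(v_m)$ is a lower bound for $\tau^ks$ and for
$\tau^{-1}a_{v_m}\preceq a_{v_0}$.  So it is $\preceq b_k(v_0)$.

By (M3) and fullness, $(v,k)\mapsto\pi(b_k(v))$ defines a simplicial map
$Y\times[0,n]\to X'$.  It is a homotopy from the constant map $\pi(s)$ to the
inclusion of $Y$.  Every map of a sphere into $X'$ has its image in a finite
subcomplex, and so is null-homotopic.  By Whitehead's theorem $X'$ is
contractible.
\end{proof}

\section{The Kakimizu complex and the reach of the method}\label{sec:apps}

\subsection{Proof of Theorem A}

A non-trivial knot satisfies the standing assumptions of \S\ref{sec:complex}.
By Lemma~\ref{lem:easy}, Corollary~\ref{cor:simplex} and
Proposition~\ref{prop:lattice}, the incompressible walls form a meet structure
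on $\IS(K)$.  Theorem~B shows that $\IS(K)$ is contractible.\qed

\subsection{Truncations: proof of Theorem C}

Choose $\Sigma\in P$ of genus $g(K)$.  Every wall has genus at least
$g(\Sigma)$, so \eqref{eq:genus} gives $g(A\wedge\tau^k\Sigma)\le g(A)$ for
all $A\in P$ and $k\in\Z$.  Theorem~\ref{thm:contract} therefore applies with
$s=\Sigma$ and $X'=\IS_\ell(K)$, and $\IS_\ell(K)$ is contractible.

Now let two vertices of $\IS_\ell(K)$ be joined by an edge path of length
$d\ge1$ in $\IS(K)$.  Applying (M2) along the path gives walls $A,B$ over its
ends with $A\preceq B\preceq\tau^dA$.  We show by induction on $d$ that any
$A,B\in P$ of genus at most $\ell$ satisfying this relation lie over vertices
at distance at most $d$ in $\IS_\ell(K)$.  The case $d=1$ is (M3).  For
$d\ge2$, the walls $C=B\wedge\tau A$ and $C'=B\vee\tau A$ satisfy
\[
 A\preceq C\preceq\tau A,\quad C\preceq B\preceq\tau^{d-1}C,\qquad\quad
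 \tau A\preceq C'\preceq\tau^{d-1}(\tau A),\quad B\preceq C'\preceq\tau B .
\]
By \eqref{eq:genus}, one of $C$ and $C'$ has genus at most $\ell$.  By
induction, its vertex is within distance $1$ of one end and within distance
$d-1$ of the other in $\IS_\ell(K)$.\qed

\subsection{Links: proof of Theorem D}\label{ssec:links}

The results of \S\S\ref{sec:complex}--\ref{sec:frontier} were proved for every
link other than the unknot that satisfies \eqref{eq:star}.  The two proofs
just given use nothing else about $K$.\qed

\medskip
Suppose that a spanning surface for $L$ splits into two non-empty disjoint
pieces, spanning sublinks $L'$ and $L''$.  Each component of $L'$ misses the
piece spanning $L''$, so it has linking number zero with $L''$, and likewise
with the roles exchanged.  The linking-indecomposable links of \cite{PYZC} are
by definition those with no partition having these vanishing linking numbers.
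So they satisfy \eqref{eq:star}.

\subsection{Limits of the method}

Without \eqref{eq:star}, disjoint walls need not be ordered as in
\eqref{eq:side}, and we make no claim about such links.  In \cite{PYZC} the
genus filtration is refined further by area, measured in a chosen Riemannian
metric.  We have introduced no metric and do not treat that refinement.

\end{document}
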